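# Ring-down after arbitrary quenches in a confining holographic gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii, Kiritsis and Rosen found numerically that homogeneous quenches of a confining Einstein-dilaton model end in the quasi-normal ring-down of a black brane. They could not reach states close to the confining vacuum. We prove that every regular solution with an apparent horizon thermalizes, whatever the strength of the quench and the size of the horizon. With at most finitely many exceptional final states, it does so at every rate below $\min(\Gamma,\pi T)$, where $\Gamma$ is the smallest quasi-normal width. Near the vacuum we show that $\Gamma\propto s\,(\ln 1/s)^{2m_1^2/M^2+o(1)}$, where $s$ is the entropy density, $m_1$ the lightest scalar glueball mass and $M^2$ the radial Regge slope. The relaxation time therefore diverges there, although the temperature grows.

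## 1 Introduction

Strongly coupled holographic plasmas usually equilibrate in a time of order $1/T$. A confining theory has a second scale, and one would like to know when that scale changes the answer.

Ishii, Kiritsis and Rosen [1] studied this question for the five-dimensional Lagrangian $R-\frac43(\partial\varphi)^2+V$, with
$$V=12(1+a\varphi^2)^{1/4}\cosh\tfrac43\varphi-b\varphi^2,\qquad (a,b)=(\tfrac1{500},\tfrac{10009}{1500}).\tag{1}$$
They varied the source of the dual dimension-three operator $\mathcal O$. Each quench that they evolved relaxed through the lowest quasi-normal mode of the final black brane. They left open whether this persists for initial black branes far smaller than the confinement scale.

Here the problem is treated analytically, with no restriction on amplitude or horizon size. We assume that the source is constant after some finite time, and that the solution is smooth outside the apparent horizon with the usual boundary expansion.

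## 2 Thermalization and Ring-Down

The closest published theorems are those of Holzegel and Smulevici [2] and of Dunn and Warnick [3]. They prove exponential decay for small symmetric perturbations of AdS-Schwarzschild by a free scalar with no source, and do not identify the rate with a quasi-normal width. Here the perturbation is large and the final state has scalar hair that is not known explicitly.

Write
$$ds^2=-\frac{NH}{r^2}dv^2+2N\,dv\,dr+r^2ds^2_{\mathbb R^3},\qquad x=\ln r,\qquad k(\varphi)=\frac{9V'}{8V}.$$
With subscripts $v,x$ denoting derivatives, the field equations are
$$N_x=\tfrac49\varphi_x^2N,\qquad H_x=\tfrac13r^4NV,\tag{2}$$
$$r^3(2\partial_x+3)\varphi_v+(H\varphi_x)_x+kH_x=0,\tag{3}$$
$$H_v-HN_v/N=-\tfrac89\varphi_v(r^3\varphi_v+H\varphi_x).\tag{4}$$
The apparent horizon $x_a(v)$ is the zero of $H$. If $\nu=\varphi_v(v,x_a)$, then (4) gives
$$H_x(x_a)\,\dot x_a=\tfrac89r_a^3\nu^2\ge0.\tag{5}$$
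So a horizon present before the quench survives it.

Let the source equal the constant $f$ for $v\ge0$. A solution is *regular* if it is smooth on $v\ge0$, $x\ge x_a(v)$, with $N>0$, $N\to1$ at the boundary, and
$$\varphi=\frac fr+\frac{c_3f^3x+\varphi_3(v)}{r^3}+o(r^{-3}).$$
Here $c_3$ is fixed by $V$, and the expansion may be differentiated, locally uniformly in $v$. The one-point function $\langle\mathcal O\rangle$ is an affine function of $\varphi_3$.

We use the norm
$$\|\psi\|^2=\int_{x_a}^\infty r^4(|\psi_x|^2+|\psi|^2)\,dx,$$
which controls $\sup r^2|\psi|$. Expanding $\int r^4(\psi_x+2\psi)^2\ge0$ gives Hardy's inequality on any half-line:
$$\int r^4\psi_x^2\,dx\ge4\int r^4\psi^2\,dx.\tag{6}$$
The distance to a static brane $\bar\varphi$ with source $f$ and horizon $x_h$ is $d=|x_a-x_h|+\|\varphi-\bar\varphi\|$. When necessary, $\bar\varphi$ is continued slightly inside its horizon.

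Homogeneous perturbations $e^{-i\omega v}\chi(x)$ of a static brane obey the linearization of (17) below,
$$P_\omega\chi\equiv(\bar H\chi_x)_x+j\bar H_x\chi-i\omega r^3(2\chi_x+3\chi)=0,\qquad j=k'(\bar\varphi)+\tfrac89\big(k(\bar\varphi)+\bar\varphi_x\big)^2.\tag{7}$$
A quasi-normal mode is a solution that is smooth at the horizon and has finite norm. Let $\Gamma$ be the infimum of $-\mathrm{Im}\,\omega$ over modes with $\mathrm{Im}\,\omega\le0$.

**Theorem 1.** *Consider a regular solution with $|x_a|+\|\varphi-f/r\|\le K$ at $v=0$, where $K$ is arbitrary.*

1. *The total time it spends at distance at least $\epsilon$ from all static branes is bounded in terms of $\epsilon$, $K$ and $f$ alone.*
2. *It converges to a single static brane with the same energy: $d(v)\to0$.*
3. *Static branes have $\Gamma>0$, except for at most finitely many horizon values of the scalar. If the final brane has $\Gamma>0$, then $d(v)=O(e^{-\gamma v})$ for every $\gamma<\min(\Gamma,\pi T)$. The same bound holds for $\langle\mathcal O\rangle-\langle\mathcal O\rangle_{\rm eq}$ averaged over a smooth time window of fixed shape.*
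4. *If $0<\Gamma<\pi T$, the amplitude of a least damped mode equals $\mathcal A_\infty e^{-i\omega v}+o(e^{-\Gamma v})$. Unless $\mathcal A_\infty=0$, one has $d(v)=e^{-\Gamma v+o(v)}$.*

## 3 Confinement and Small Black Branes

The infrared form of (1) gives a discrete glueball spectrum with $m_n^2\sim M^2n$. It also gives a branch of small black branes that approach the vacuum while their temperature diverges [4]. In related models, quasi-normal frequencies on this branch have been seen numerically to approach the real spectrum [5]. Widths proportional to the horizon area were suggested for small black holes in global AdS in [6]. Our second result determines the smallest width, including its logarithmic enhancement.

**Theorem 2.** *Fix $f>0$ and let $s=(r_h/f)^3$, which is proportional to the entropy density. As $s\to0$, one has $(4\pi T)^2\sim M^2\ln(1/s)$ and*
$$\Gamma=f\,s\,\big(\ln 1/s\big)^{2m_1^2/M^2+o(1)}.$$
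*In particular $0<\Gamma<\pi T$ for small $s$, so all of Theorem 1 applies.*

Both proofs use the following properties of (1):
$$12\le V\le12+5\sinh^2\varphi,\qquad \varphi V'>0\ \ (\varphi\ne0),\qquad |k|<2.55.\tag{8}$$

For $\varphi>0$ we have $V'\ge16\sinh\frac43\varphi-2b\varphi>0$. For the upper bound on $V$, use $(1+a\varphi^2)^{1/4}\le1+a\varphi^2/4$ and compare Taylor coefficients. At order $\varphi^2$ they are 4 and 5. At order $\varphi^{2n}$ with $n\ge2$, their ratio is $\frac{24}5(\frac49)^n[1+\frac{9a}{64}2n(2n-1)]<1$. Finally,
$$V_1\equiv V+b\varphi^2\ge12+\tfrac{32}3\varphi^2+\tfrac32\varphi^4\ge\tfrac52b\varphi^2 .$$
Thus $V\ge\frac35V_1$, while $|V'|\le(\frac43+\frac14\sqrt a)V_1$. This bounds $k$.

Equations (2) and (8) imply $(\ln H_x)_x\ge4-\frac49k^2>1$. They also give a superpotential inequality of the Boucher–Townsend type [7]:
$$(Nr^4\cosh^2\varphi-H)_x\ge Nr^4\Big[\big(\tfrac23\varphi_x\cosh\varphi+\tfrac32\sinh\varphi\big)^2+\tfrac1{12}\sinh^2\varphi\Big].\tag{9}$$

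Define the average $\langle g\rangle(x)=H(x)^{-1}\int_{x_a}^xgH_x\,dx'$. A static brane is determined by $r_h$ and $\varphi_h$. It satisfies
$$X\equiv-\varphi_x=\langle k\rangle,\qquad q\equiv\frac{H_x}H=4-\tfrac49X^2+\frac{4\pi Tr_h^3}{H},\tag{10}$$
where the second relation is a first integral of (2) and (3).

Every such solution is asymptotically AdS. Indeed $q>1$, so $1/H$ is integrable at infinity, and
$$\partial_x\ln(V/q)=4\pi Tr_h^3/H-\tfrac89X^2 .$$
Hence $V$ is bounded and $\int X^2<\infty$. Since $X_x=q(k-X)$ is uniformly continuous, $X$, $k$ and $\varphi$ tend to zero.

The point $(\varphi,X,q)=(0,0,4)$ is a sink with exponents $-1,-3,-4$. So $f=r_hF(\varphi_h)$ with $F$ odd and real analytic. Section 5, which is independent of Section 4, shows that $F'\neq0$ at large $\varphi_h$. Therefore $F'$ has finitely many zeros, and static branes with given $r_h$ and $f$ are isolated.

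## 4 Quenches of Arbitrary Strength

This section proves Theorem 1. The horizon can grow only by a finite amount, and its growth turns out to control the departure from staticity. The multipliers are of the red-shift and $r^p$ types of Dafermos and Rodnianski [8], and the use of a renormalized mass with Hardy's inequality follows [2,3]. Positive constants $c,C$ may change from line to line.

### Uniform bounds

**Lemma 1.** *For all $v\ge0$, $|x_a|+\|\varphi-f/r\|\le C(K,f)$.*

*Proof.* Put $\sigma=f(r^2+R^2)^{-1/2}$, $\theta=\varphi-\sigma$, and
$$W=r^4\big[\cosh^2\varphi-\tfrac{10}9\sigma\varphi+\tfrac59\sigma^2+\beta\sigma^4x\big].$$
Then $(NW-H)_x=N\Lambda$, where $\Lambda=\frac49W\varphi_x^2+dW/dx-\frac13r^4V$. We claim that for suitable $\beta$ and large $R$,
$$W\ge\tfrac12r^4,\qquad \Lambda\ge c\,r^4(\theta_x^2+\theta^2)-C/r .$$

Where $|\varphi|+|\varphi_x|$ is small, expand $\Lambda$ and use $\sigma_x+\sigma=O(r^{-3})$. The leading part is the positive definite form $r^4(\frac49\theta_x^2+2\theta\theta_x+\frac83\theta^2)$. The remaining terms are of three kinds:

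- those independent of $\theta$, which are $O(1/r)$ once $\beta$ cancels their constant part;
- those linear in $\theta,\theta_x$, with coefficients $O(r)$, which are absorbed by Cauchy's inequality;
- those bounded by a small multiple of $r^4(\theta_x^2+\theta^2)$.

Where $|\varphi|+|\varphi_x|$ is not small, (9) dominates all terms containing $\sigma$ once $R$ is large. This proves the claim.

The limit $E=\lim_{x\to\infty}(NW-H)$ is the energy density, up to normalization and a multiple of $f^4$. The same expansion gives $E\le C(K,f)$ initially. It is conserved, because by (4)
$$(NW-H)_v=(NW-H)N_v/N+\varphi_v\big[NW_\varphi+\tfrac89(r^3\varphi_v+H\varphi_x)\big],$$
and the $r^3$ terms in the bracket cancel. Thus
$$(NW)(x_a)+c\int Nr^4(\theta_x^2+\theta^2)\,dx\le C .$$
It follows that $1-N=\frac49\int_x^\infty N\varphi_x^2\le Cr^{-2}$. So $x_a$ is bounded above, and the required bound holds on $x\ge x_1$ for some fixed $x_1>\sup x_a$.

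The energy does not prevent $N$ from being small further in. To control that region, fix $v_1$ and follow the outgoing ray $\dot\ell=H/2r^3$ backwards from $\ell(v_1)=x_1$. By (5) it stays outside $x_a$. Along it, $H_\ell=H(v,\ell(v))$ satisfies $\int_0^{v_1}H_\ell\,dv\le C$.

With $d_+\varphi=\varphi_v+H\varphi_x/2r^3$, equation (3) gives
$$(\varphi_x^2)_v+\Big(\frac{H\varphi_x^2}{2r^3}\Big)_x=-\frac{H_x}{2r^3}(\varphi_x^2+2k\varphi_x)-3\varphi_xd_+\varphi,$$
$$(r^{3/2}d_+\varphi)_x=-r^{-3/2}\big(\tfrac34H\varphi_x+\tfrac12kH_x\big).$$
Let $I=\int_{x_a}^\ell\varphi_x^2dx$. The second identity gives $|d_+\varphi|\le C|\nu|+CH_\ell(1+\sqrt I)$. Since $H_x$ increases with $x$, the first identity and (5) give
$$\dot I\le-cH_x(x_a)I+C|\nu|\sqrt I+CH_\ell(1+I)\le C\dot x_a+CH_\ell(1+I).$$
Gronwall's inequality bounds $I(v_1)$ independently of $v_1$. ∎

On bounded ranges of $x$, the functions $N$ and $H_x$ are now comparable to 1, and $H$ is comparable to $x-x_a$. Also $\dot x_a$ is comparable to $\nu^2$.

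### Horizon growth controls the time dependence

The function $Z=\varphi_x+\langle k\rangle$ vanishes identically exactly for static profiles.

**Lemma 2.** *For each $x_2\ge x_1$ there is $\lambda>0$ such that $\mathcal D=\int_{x_a}^{x_2}e^{-\lambda x}Z^2dx$ obeys $\dot{\mathcal D}+c\mathcal D\le C\dot x_a$.*

*Proof.* Put $y=x-x_a$ and $\Sigma=\int_{x_a}^x(|Z|+Z^2)$. Equation (3) reads
$$\varphi_{xv}=-(HZ)_x/2r^3-\tfrac32\varphi_v .$$
Integrating from the horizon gives
$$|\varphi_v|\le C\Big(|\nu|+|HZ|+\int_{x_a}^x|HZ|\Big).\tag{11}$$

Next, $n=N_v/N$ satisfies $n_x=\frac89(Z-\langle k\rangle)\varphi_{xv}$. Integrate by parts, using that $H\langle k\rangle_x$ and $\|Z\|_{L^2}$ are bounded:
$$|n-n_a|\le C(|\nu|+y|Z|+yZ^2+\Sigma).$$
Since $H_{xv}=H_x(n+\frac89k\varphi_v)$,
$$\partial_v\langle k\rangle=\langle k'\varphi_v\rangle+\big\langle(k-\langle k\rangle(x))(n-n_a+\tfrac89k\varphi_v)\big\rangle+\dot x_aH_x(x_a)\frac{\langle k\rangle-k_a}{H}.$$
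Combining these estimates,
$$\Big|Z_v+\frac{(HZ)_x}{2r^3}\Big|\le C\Big(|\nu|+y|Z|+\Sigma+\frac{\nu^2}y\int_{x_a}^x|\varphi_x|\Big).\tag{12}$$

Multiply by $2e^{-\lambda x}Z$ and integrate. Both endpoint terms have a favorable sign, and the transport term contributes
$$\int e^{-\lambda x}\frac{H_x+(\lambda+3)H}{2r^3}Z^2\ge c\int e^{-\lambda x}(1+\lambda y)Z^2 .$$
For large $\lambda$ this absorbs the term $y|Z|$ in (12). It also absorbs $\Sigma$, because exchanging the integrations gives
$$\int e^{-\lambda x}|Z|\Sigma\le C\big(\lambda^{-1}+\lambda^{-1/2}\|Z\|_{L^2}\big)\mathcal D .$$
The last term in (12) is $O(\nu^2)$ in $L^2$, by the classical Hardy inequality. What remains is at most $C(|\nu|\sqrt{\mathcal D}+\nu^2)$, and the lemma follows. ∎

### Comparison with a static brane

Let $\bar\varphi$ be a static brane with source $f$, and let $\Delta=|x_a-x_h|$ be small. Define
$$\psi=\varphi-\bar\varphi,\qquad \xi=\ln(N/\bar N)-\tfrac89\bar\varphi_x\psi,\qquad \mathcal M=\bar He^\xi-H .$$
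We also need two weaker norms, $|\psi|_*^2=\int r^3(\psi_x^2+\psi^2)$ and $w=\sup r^{3/2}|\psi|$. For each $\epsilon$ there is a bounded interval $\mathcal I$ such that
$$w\le\epsilon\|\psi\|+C_\epsilon\|\psi\|_{L^2(\mathcal I)}.\tag{13}$$

From (2), $\xi_x=\frac49\psi_x^2-\frac89\bar\varphi_{xx}\psi$. Hence $\xi$ is both $O(r^{-3}\|\psi\|)$ and $O(|\psi|_*)$. Now use
$$H_x=\bar H_x\,e^{\xi+\frac89\bar\varphi_x\psi}\,V/\bar V,\qquad \bar H\bar\varphi_{xx}=-\bar H_x(\bar\varphi_x+\bar k).$$
The terms linear in $\psi$ cancel in $\mathcal M_x$, leaving
$$\mathcal M_x=\tfrac49e^\xi\big[\bar H\psi_x^2-\bar H_x(j+O(\psi))\psi^2\big].\tag{14}$$
The boundary expansion gives $\mathcal M(\infty)=E-\bar E$. The bracket in (14) equals $r^4(\psi_x^2-3\psi^2)$ up to $O(r^2)(\psi_x^2+\psi^2)$. Integrating and using (6),
$$|E-\bar E-(\bar He^\xi)(x_a)|\le C\|\psi\|^2,\tag{15}$$
$$\|\psi\|^2\le C\big(|E-\bar E|+\Delta+|\psi|_*^2\big).\tag{16}$$
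The same substitutions turn (3) into
$$r^3(2\partial_x+3)\psi_v+(H\psi_x)_x+e^\xi\bar H_x(j+O(\psi))\psi=\mathcal M\bar\varphi_{xx}.\tag{17}$$

**Lemma 3.** *Let $0<\gamma<\pi T$. There is a weight $g(x)$, bounded above and below by positive constants, such that $\mathcal G=\int gr^3(2\psi_x+3\psi)^2dx$ obeys*
$$\dot{\mathcal G}+2\gamma\mathcal G+c\|\psi\|^2\le C(w^2+\Delta^2)$$
*whenever $|\psi|_*+\Delta$ is small enough.*

*Proof.* Multiply (17) by $g(2\psi_x+3\psi)$ and write $\lambda(x)=-g_x/g$, taken to vanish at large $x$. The moving endpoint has a favorable sign. By (14), $|\mathcal M|\le C(\Delta+r|\psi|_*^2)$. Integration by parts gives
$$\tfrac12\dot{\mathcal G}+\gamma\mathcal G+\int g\Big[\big(H_x+(\lambda-3)H-4\gamma r^3\big)\psi_x^2-3r^4\psi^2\Big]\le C\|\psi\|\big(w+\Delta+|\psi|_*^2\big).$$

The coefficient of $\psi_x^2$ is positive near the horizon, where $H_x$ is close to $4\pi Tr^3$. It exceeds $\frac78r^4$ at large $x$ for any $\lambda\ge0$. On the bounded range in between, choose $\lambda$ large enough to make it positive.

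Where $g$ is constant, (6) controls the term $-3r^4\psi^2$, since $\frac78>\frac34$. Elsewhere that term is $O(w^2)$. Cauchy's inequality finishes the proof. ∎

### Convergence

Take a sequence of solutions obeying Lemma 1 with the same constant, translated to time intervals $[-S_n,0]$. Suppose that $S_n\to\infty$ and $x_a(0)-x_a(-S_n)\to0$. We claim that a subsequence converges at $v=0$ to a static brane in the distance $d$, with $E_n\to\bar E$.

Fix $S$. By Lemma 2, $Z_n\to0$ in $L^2$ on bounded ranges of $x$, uniformly for $v\in[-S,0]$. By (11), $\partial_v\varphi_n\to0$ in $L^2$ on the same regions.

The functions $\langle k\rangle_n$ are bounded, and uniformly Lipschitz away from the horizon. So along a subsequence $\partial_x\varphi_n=Z_n-\langle k\rangle_n$ converges strongly in local $L^2$, and $N_n,H_n$ converge too. The limit has $Z=0$, and it has source $f$ by Lemma 1. It is therefore a static brane, and it is the same one at all times. Lemma 1 controls the tails, so $|\psi_n|_*+\Delta_n\to0$ uniformly on $[-S,0]$.

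Lemma 3 now gives $\limsup\mathcal G_n(-1)\le Ce^{-2\gamma S}$ for every $S$. Hence $\mathcal G_n(-1)\to0$ and $\int_{-1}^0\|\psi_n\|^2dv\to0$. Then (15) gives $E_n\to\bar E$, and (16) gives $\|\psi_n(0)\|\to0$. This proves the claim.

Consequently, for each $\epsilon$ there is $S=S(\epsilon,K,f)$ such that the solution is within $\epsilon$ of a static brane whenever $v\ge S$ and $x_a(v)-x_a(v-S)\le1/S$. Since
$$\int_S^\infty[x_a(v)-x_a(v-S)]\,dv\le CS,$$
the remaining times have measure at most $S+CS^2$. This is part 1.

For a single solution, $x_a$ increases to a limit $x_h$. Every late-time limit is a static brane with that horizon and with energy $E$. The limit set of $\varphi(v,x_a(v))$ is connected, and it is discrete by Section 3. So it is one point, which is part 2.

### The linear problem

Multiplying (7) by $\chi^*$ and integrating gives, for any mode,
$$-\mathrm{Im}\,\omega\;Q[\chi]=|\omega|^2r_h^3|\chi_h|^2,\qquad Q[\chi]=\int\big(\bar H|\chi_x|^2-j\bar H_x|\chi|^2\big)dx.\tag{18}$$
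For $\mathrm{Im}\,\omega>-2\pi T$, the solution that is smooth at the horizon can be normalized by $\chi_h=1$. Modes are then the zeros of the analytic function $D(\omega)=\lim r\chi$. By (18), none is real and nonzero.

In a strip $0\le-\mathrm{Im}\,\omega\le\gamma<\pi T$, the linearized Lemma 3 and (13) give $\|\chi\|\le C\|\chi\|_{L^2(\mathcal I)}$. Integrating (7) from the horizon and using (18) gives
$$|\omega|\,\|\chi\|_{L^2(\mathcal I)}\le C(\|\chi\|+|\omega\chi_h|)\le C\|\chi\| .$$
So the strip contains finitely many modes. Therefore $\Gamma>0$ unless $D(0)=r_hF'(\varphi_h)$ vanishes, which happens for at most finitely many $\varphi_h$.

**Lemma 4.** *Let $\omega$ range over a compact subset of this strip that contains no modes. If $\|\chi\|<\infty$ and $P_\omega\chi=(\bar HA)_x+r^4B$, then*
$$\|\chi\|^2\le C\int r^4(|A|^2+|B|^2)\,dx .$$

*Proof.* Put $y=x-x_h$, $p=\chi_x-A$ and $\alpha=-\mathrm{Im}\,\omega/2\pi T<\frac12$. On a bounded interval,
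$$(\bar Hp)_x-2i\omega r^3p=G,\qquad |G|\le C(|A|+|B|+|\chi|).$$
The homogeneous solution has size $y^{\alpha-1}$, which is not square integrable. Hence $|p|\le Cy^{\alpha-1}\int_0^yy'^{-\alpha}|G|\,dy'$. The weighted Hardy inequality then gives $\|p\|_{L^2}\le C\|G\|_{L^2}$.

At large $x$, multiply the equation by $\chi^*$ times a cutoff and use (6). The term containing $\omega$ is smaller by a factor $1/r$.

Together these estimates prove the lemma up to a term $C\|\chi\|^2_{L^2(\mathcal I)}$. If that term could not be removed, compactness would produce a nonzero solution of $P_\omega\chi=0$ of finite norm. It would be smooth at the horizon, since the other local solution, $y^{i\omega/2\pi T}$ or $\ln y$, has infinite norm. It would thus be a mode, a contradiction. ∎

The threshold $\pi T$ is the familiar one for norms with one derivative [9].

### The non-linear decay rate

Let $\bar\varphi$ be the final brane, $\delta(v)=\|\psi\|$, and $0<\gamma<\min(\Gamma,\pi T)$. By (15), $0\le x_h-x_a\le C\delta^2$. Since $x_a$ is monotone,
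$$\int_v^\infty\dot x_a\,dv'\le C\int_{v-1}^v\delta^2dv'.\tag{19}$$

Outgoing rays traced backwards from $(v_n,x_h)$, with $v_n\to\infty$, converge to a ray $x_e(v)$ lying between $x_a$ and $x_h$. This is the event horizon, and $\dot x_e=O(\delta^2)$.

Set $\chi(v,x)=\psi(v,x+x_e-x_h)$ for $x\ge x_h$. The shift replaces the principal coefficient in (17) by $H-2r^3\dot x_e$. This vanishes at $x=x_h$ and has derivative $\bar H_x(1+O(\delta))$, so it equals $\bar H(1+O(\delta))$. Also $\mathcal M=O(\delta^2)$ by (14). Therefore
$$r^3(2\partial_x+3)\chi_v+P_0\chi=(\bar HA)_x+r^4B,\qquad \int r^4(A^2+B^2)\le C\delta^4.\tag{20}$$
Moreover $HZ=O(\delta)$ in local $L^2$, so (11) gives $\|\chi_v\|^2_{L^2(\mathcal I)}\le C(\delta^2+\dot x_a)$.

Take $0\le\gamma'\le\gamma$ and write $J[v_1,v_2]=\int_{v_1}^{v_2}e^{2\gamma'v}\delta^2dv$. Let $\zeta(v)$ be a cutoff equal to 1 on $[v_1,v_2]$ and supported within one unit of that interval. Put
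$$\tilde\chi=\zeta e^{\gamma'v}\chi,\qquad J=J[v_1,v_2],\qquad J_\partial=J[v_1-2,v_1]+J[v_2,v_2+1].$$
The interval between $x_a$ and $x_e$ has length $O(\delta^2)$ and is negligible in (13). So for large $v_1$, Lemma 3 and (13) give
$$J\le CJ_\partial+C\int\|\tilde\chi\|^2_{L^2(\mathcal I)}dv .$$

Fourier transform $\tilde\chi$ in $v$. For $|\omega|>\Omega$, use the bound on $\chi_v$ together with (19). For $|\omega|\le\Omega$, apply Lemma 4 to (20) at frequency $\omega-i\gamma'$. Plancherel's theorem gives
$$\int\|\tilde\chi\|^2_{L^2(\mathcal I)}dv\le\Big(\frac C{\Omega^2}+C_\Omega\sup_{v\ge v_1}\delta^2\Big)J+C_\Omega J_\partial .$$
Choose $\Omega$ large and then $v_1$ large. We obtain $J\le CJ_\partial$, uniformly in $\gamma'$ and $v_2$.

If $J[v_2,v_2+1]\to0$, it follows that $J[v_1,\infty]\le CJ[v_1-2,v_1]$ for all large $v_1$. So $J[v,\infty]$ decays exponentially, at a rate independent of $\gamma'$. The hypothesis holds for $\gamma'=0$ by part 2, and each application raises the admissible $\gamma'$ by a fixed amount. After finitely many steps,
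$$\int_{v-1}^v\delta^2dv'=O(e^{-2\gamma v}).$$

By Lemma 3 and (19), $\mathcal G(v)$ and $\Delta(v)$ obey the same bound. The formula $r^{3/2}\psi=-\frac12\int_x^\infty r^{3/2}(2\psi_x+3\psi)$ gives $|\psi|_*^2\le\epsilon\delta^2+C_\epsilon\mathcal G$. Inserting this in (16) proves $d=O(e^{-\gamma v})$.

For the one-point function, let $\tau(v)$ be a smooth compactly supported window. Test (17) against $\tau/r+\dot\tau/r^2$, cut off near the horizon. At large $r$, the operator $r^3(2\partial_x+3)\partial_v+\partial_xr^4\partial_x+3r^4$ sends this function to $-r\ddot\tau$. The coefficients in (17) differ from those of this operator by $O(r^2)$. Hence every bulk term is bounded by $C\sup\delta$ over the window. The boundary term is $-2\int\tau(\varphi_3-\bar\varphi_3)\,dv$. This completes part 3.

For part 4, let $\chi_\omega$ be a mode of width $\Gamma<\pi T$. Put
$$z=\int_x^\infty\frac{r^3}{\bar H}\,dx',\qquad \eta=e^{2i\omega z}\chi_\omega .$$
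Then $\eta$ solves the transposed equation $P_{-\omega}\eta=0$. At the horizon, $\eta$ and $\bar H\eta_x$ are $O((x-x_h)^{-\Gamma/2\pi T})$, hence square integrable, and $\bar H\eta_x+2i\omega r^3\eta\to0$.

Define the amplitude $\mathcal A=\int\eta\,r^3(2\chi_x+3\chi)\,dx$. Pairing (20) with $\eta$ gives
$$\dot{\mathcal A}+i\omega\mathcal A=O(\delta^2),\qquad |\mathcal A|\le C\delta .$$
Taking $\gamma>\Gamma/2$ in part 3 shows that $e^{i\omega v}\mathcal A$ converges. This proves part 4 and Theorem 1. ∎

## 5 Ring-Down near the Confining Vacuum

We now prove Theorem 2. All backgrounds are static, so bars are dropped. Let $\varphi_h\to\infty$, and scale $r$ so that $r=1$ where $\varphi$ first reaches 1. Put $y=x-x_h$, $\rho=r^3/H_x$ and $h=H/r^3$.

### The background

At large $\varphi$, $k=\frac32+\frac9{16\varphi}+O(\varphi^{-3})$ and $k'=O(\varphi^{-2})$. Since $q>1$, the average $\langle\cdot\rangle$ has exponentially short memory. Uniformly on $1\le\varphi\le\varphi_h$, equations (2) and (10) give
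$$X=k+O(\varphi^{-2}),\qquad j=O(\varphi^{-2}),\qquad q^{-1}=\tfrac13+O(\varphi^{-1}+e^{-y}),$$
$$\frac{d\ln\rho}{d\varphi}=-\frac1{2\varphi}+O(\varphi^{-2}).\tag{21}$$

Any limit of $X$ solves $dX/d\varphi=(4-\frac49X^2)(1-k/X)$ with $X\to\frac32$. This solution is unique, because a difference of two would grow exponentially in $\varphi$. It is the confining vacuum. It flows to AdS by the argument of Section 3, with $T=0$ in (10).

In the vacuum,
$$Nr^4\cosh^2\varphi-H=Nr^4\Big[\cosh^2\varphi-\frac V{12-\frac43X^2}\Big].$$
By (9), the left side is nonnegative, being a limit of positive quantities, and it is strictly increasing. So $\varphi$ never vanishes. It also cannot fall off as $r^{-3}$, since the right side would then tend to zero. Thus $X>0$ and the vacuum has a positive source.

Rescaling to fixed $f$ therefore involves a convergent factor, and $s\to0$ is equivalent to $\varphi_h\to\infty$. By (21) there is a constant $M$ such that
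$$\rho^{-2}\sim2M^2\varphi\quad(1\ll\varphi\le\varphi_h),\qquad \ln(1/s)\sim2\varphi_h .$$
Since $4\pi T=1/\rho_h$, the formula for $T$ follows.

The substitution $u=r^{3/2}e^{i\omega z}\chi$ turns (7) into
$$-u_{zz}+Uu=\omega^2u,\qquad U=h^2\big[(\tfrac32-j)q-\tfrac94\big].\tag{22}$$
In the vacuum, $U\sim3/(4z^2)$ at the boundary and $U\sim M^4z^2/16$ in the infrared. So the spectrum is discrete, with $m_n^2\sim M^2n$. Differentiating the vacuum equations shows that $\chi=X$ is a solution at $\omega=0$. It is positive, bounded in the infrared, and not normalizable at the boundary. Hence $m_1^2>0$.

### Bounded frequencies

For the solution of (7) that is smooth at the horizon, $Y=\chi_x/\chi$ obeys
$$Y=\big\langle3i\omega\rho+2i\omega\rho Y-Y^2/q-j\big\rangle .$$
Let $\omega$ lie in a compact set, and take $\varphi\ge\varphi_1$ with $\varphi_1$ large. A continuity argument starting at the horizon gives $Y=O(\rho)$. Two iterations then give
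$$Y=3i\omega\rho-3\omega^2\rho^2+O(\rho^3+\rho^2e^{-y/2}).\tag{23}$$

Normalize $\chi=1$ at $\varphi_1$. Then $|\chi|\le e^{C\sqrt\varphi}$, while $r$ decays exponentially in $\varphi$. So $u$ converges to the unique vacuum solution that is normalizable in the infrared. With this normalization, $D(\omega)$ converges locally uniformly to a function whose zeros are $\pm m_n$.

In particular $D(0)\ne0$ for large $\varphi_h$, which is the fact about $F'$ used in Section 3. By Hurwitz's theorem, each $\pm m_n$ is a limit of quasi-normal frequencies, and there are no other finite limit points.

Consider modes with $\omega\to\pm m_n$, and write $\Gamma_n=-\mathrm{Im}\,\omega$. Dominated convergence gives $Q\to2m_n^2\int|u|^2dz>0$. By (18), $\Gamma_n$ is positive and comparable to $s|\chi_h|^2$. By (23),
$$\ln|\chi_h|=-3\Gamma_n\int\rho\,dx+3\,\mathrm{Re}(\omega^2)\int\rho^2dx+O(1).$$
The right side is $O(\sqrt{\varphi_h})$, so $\Gamma_n=s^{1+o(1)}$. Its first term therefore tends to zero. Since $\int\rho^2dx\sim\ln\varphi_h/(3M^2)$,
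$$\Gamma_n=f\,s\,\varphi_h^{\,2m_n^2/M^2+o(1)}.\tag{24}$$

### High frequencies

It remains to exclude narrower modes at large frequency. Fix $p>2m_1^2/M^2$. Consider a mode with $\chi_h=1$, $|\mathrm{Re}\,\omega|\ge\omega_0$ and $0\le-\mathrm{Im}\,\omega\le1/\varphi_h$. The constants below are independent of the mode and of $\varphi_h$.

For $y\le1$, the function $\hat u=r^{3/2}\chi$ satisfies
$$(h\hat u_x)_x-2i\omega\hat u_x=(U/h)\hat u .$$
Here $h\ge cy/\rho_h$ and $|U|/h\le C/\rho_h$. The integrating factor between $y'$ and $y$ has modulus at most $(y/y')^{1/2}$. Hence $|\hat u_x|\le C\sup_{y'\le y}|\hat u|$, so $\chi$ and $\chi_x$ are bounded there.

For $y\ge1$ and $\varphi\ge1$, define
$$\mathcal K=|u_z|^2+\mu^2|u|^2,\qquad \mu^2=\tfrac94h^2+(\mathrm{Re}\,\omega)^2 .$$
Equations (21) and (22) give
$$|\partial_x\ln\mathcal K|\le\frac{|U-\omega^2+\mu^2|}{h\mu}+\frac{2|\mu_x|}\mu\le\frac{9h}{2\mu}+C(\varphi^{-1}+e^{-y}).$$
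Since $h^2$ is comparable to $\varphi$, we have $9h/2\mu\le3-c\omega_0^2/\varphi$ for $\varphi\ge\omega_0^2$. At $y=1$, $\mathcal K\le Cr_h^3|\omega|^2\varphi_h$. Choosing $\omega_0$ large in terms of $p$, we obtain
$$\mathcal K\le Cr^3|\omega|^2\varphi_h\,(\varphi/\varphi_h)^{p+1}.$$

Between $\varphi=1$ and a small fixed $z_0$, the quantity $\mathcal K$ changes by a bounded factor. For $z<z_0$, multiply (22) by $zu_z^*$, take the real part, and use $-(zU)_z\sim3/(4z^2)$. This gives
$$\int_0^{z_0}\big(|u_z|^2+(|\omega|^2+z^{-2})|u|^2\big)dz\le C\mathcal K(z_0).$$

Adding the regions yields $|Q|\le C|\omega|^2\varphi_h^{-p}$. By (18), the mode has width at least $c\,s\,\varphi_h^p$. This exceeds (24) for $n=1$, as do all widths larger than $1/\varphi_h$. The lightest glueball therefore gives the smallest width, and Theorem 2 follows. ∎

## 6 Discussion

The late-time picture found in [1] extends to quenches of any strength and to horizons of any size. Once a horizon is present, no regular solution scatters forever, and the time spent far from every equilibrium is bounded by the size of the data.

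Confinement instead appears in the ring-down time. For final states close to the vacuum,
$$\mathcal T_{\rm RD}=\frac1\Gamma=\frac1{fs}\,\big(\ln 1/s\big)^{-2m_1^2/M^2+o(1)},$$
which diverges while $1/T$ tends to zero. By Theorem 1 this time governs the full non-linear solution. Unless the amplitude $\mathcal A_\infty$ vanishes, reaching accuracy $\epsilon$ takes a time asymptotic to $\mathcal T_{\rm RD}\ln(1/\epsilon)$. The late state is a coherent oscillation of the lightest scalar glueball, slowly absorbed by a small horizon.

Several points remain open:

- Smoothness of the evolution is assumed and not derived, although the estimates depend only on the one-derivative norm of the data.
- The Gaussian source of [1] is covered only after its tail is cut off at some finite time.
- For branes with $\Gamma>\pi T$, such as those near the conformal limit, only rates below $\pi T$ are proved.
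- We have not excluded finitely many branes with a zero mode. For these, convergence holds without a rate.
- Perturbations that break homogeneity or isotropy are not treated.
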